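\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Jb}{\bar J}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\FF}{\mathfrak F}
\newcommand{\GG}{\mathfrak G}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Homogeneous Bundles and Perversity]{Homogeneous Bundles and the Perversity of Chern Classes for Compactified Jacobians}
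\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghosh proved that the $k$-th Chern class of a non-singular relative compactified Jacobian lies in the $k$-th step of the perverse filtration, in Chow groups as well as in cohomology. We give a short proof based on Mukai's argument for homogeneous bundles on abelian varieties. It applies to every vector bundle whose restrictions to the fibers are translation invariant.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
The ground field is $\mathbb C$, points are closed points, and Chow groups have rational coefficients.

\subsection{Overview}
Fix a non-singular variety $B$ and a flat family $\mathcal C\to B$ of integral projective curves of arithmetic genus $g$ with planar singularities, together with a section through the smooth locus of the fibers. The relative compactified Jacobian $\pi:\Jb\to B$ parametrizes torsion-free sheaves of rank $1$ and degree $0$ on these curves. It is flat and projective, with integral fibers of dimension $g$ \cite{AIK}. Our standing hypothesis is that $\Jb$ is non-singular. The line bundles form a smooth $B$-group scheme $J\subset\Jb$, and each $L\in J_b$ acts on $\Jb_b$ by the translation $\mu_L:F\mapsto L\otimes F$.

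Maulik, Shen and Yin \cite{MSY} used Arinkin's Poincar\'e sheaf to lift the perverse filtration of $\pi$ to the relative Chow motive $\mathfrak h(\Jb)$. Their construction involves a choice of Todd classes. Varying that choice gives correspondences $\pp_k^{(\alpha)}$ and motives $P_k^{(\alpha)}\mathfrak h(\Jb)$ for all $\alpha\in\Q$; see Section \ref{sec:filtrations}. Bae, Maulik, Shen and Yin \cite{BMSY} conjectured the position of the Chern classes of $\Jb$ in a splitting of this filtration when $\pi$ is Lagrangian. Ghosh established the corresponding statement about the filtration itself, for every $\pi$.

\begin{thm}[{\cite[Theorem 0.1]{G}}]\label{thm:main}
For every $k$, the subspace
\[
P_kA^\bullet(\Jb):=A^\bullet\bigl(P_k^{(\alpha)}\mathfrak h(\Jb)\bigr)\subset A^\bullet(\Jb)
\]
does not depend on $\alpha\in\Q$, and
\[
c_k(T_{\Jb})\in P_kA^k(\Jb),\qquad c_k(T_{\Jb})\in P_kH^{2k}(\Jb,\Q).
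\]
\end{thm}

The proof in \cite{G} rests on three support estimates for $J$-equivariant complexes \cite[Propositions 2.5--2.7]{G}, which come from representations of $\mathbb G_m$-extensions of $J_b$. The tangent bundle has no evident $J$-linearization, so it is reached through derived exterior powers of the cotangent sequence. To handle $\alpha$, the proof of Fourier vanishing from \cite{MSY}, including its Adams operations with supports, is carried out again with arbitrary twists by the cotangent bundle. The notes \cite[Theorem 3.10]{MSYnotes} record Ghosh's result for dualizable abelian fibrations that satisfy an enhanced support axiom.

We give a proof in which two observations replace this machinery.
\begin{enumerate}
\item \emph{Equivariance is not needed.} It is enough to have isomorphisms $\mu_L^*E_b\cong E_b$, one $L$ at a time and with no compatibility between them. The tangent bundle itself has this property. A determinant computation on a single fiber then gives the only support estimate we use.
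\item \emph{Conjugation is easier than transformation.} View a class $a$ as a multiplication operator and conjugate it by the Fourier transform. The classes whose conjugate has no component of negative degree obviously form a ring. Once this ring contains the Chern classes it contains all powers of the Todd class, so the twists require no further geometry.
\end{enumerate}
The argument proves the bound for any bundle $E$ as in (1). It also gives the operator form of the bound \cite[Theorem 4.2]{G}, without the convolution kernel or the multiplicativity of the filtration. See Theorem \ref{thm:general}.

Several ingredients are borrowed. The determinant computation is the one Mukai used for homogeneous bundles on abelian varieties \cite[Section 3]{Muk}. The dimension count that follows it adapts Arinkin's \cite{A1,A2}. The plan of passing from translation symmetry to a support bound, and from there to a perversity bound, is Ghosh's; compare also \cite[Proposition 4.2]{MSYfm}. Our use of Newton's identities is an elementary form of the Adams operation argument of \cite{MSY,G}.

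The identity $\pp^{(\alpha)}_{k*}c_k(T_{\Jb})=c_k(T_{\Jb})$ is proved below from Arinkin's autoduality, the Severi inequality and Riemann--Roch. We quote \cite{MSY}, in its original untwisted form, only to show that the $\pp_k^{(\alpha)}$ are projectors with a common image which lifts the perverse filtration.

\subsection{Outline of the Paper}
Section \ref{sec:motivic} contains the definitions and the statement we need from \cite{MSY}. Section \ref{sec:support} proves the support estimate. Section \ref{sec:conjugation} introduces the ring described in (2) and compares the different values of $\alpha$. Section \ref{sec:chern} deduces Theorem \ref{thm:main} and ends with an example.

\section{Motivic Perverse Filtrations}\label{sec:motivic}

\subsection{Relative Correspondences}
Put $n=\dim\Jb$ and $Y=\Jb\times_B\Jb$, with projections $p_1,p_2$. Then $Y$ is a local complete intersection of dimension $n+g$. Let
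\[
\iota:\Jb\times_B\Jb\times_B\Jb\hookrightarrow Y\times Y
\]
be the regular embedding obtained from the diagonal of $\Jb$ by flat base change. Its normal bundle is $T_{\Jb}$, pulled back from the middle factor. The relative correspondences of Corti and Hanamura \cite{CH} form a graded algebra
\[
\cA=\bigoplus_d\cA^d,\qquad \cA^d=A_{n-d}(Y),\qquad \Gamma'\,\Gamma=p_{13*}\iota^!(\Gamma\times\Gamma').
\]
It acts compatibly on $A^\bullet(\Jb)$ and $H^\bullet(\Jb,\Q)$. We write the action as $\Gamma_*$, so that $\Gamma_*A^m(\Jb)\subset A^{m+d}(\Jb)$ for $\Gamma\in\cA^d$. The degree $d$ can be as low as $-g$. We write $\Gamma_i$ for the component of $\Gamma$ of codimension $i$ in $Y$, that is, of degree $i-g$.

The subspace $\cA^{\geq0}$ is a subalgebra. Push-forward along the diagonal makes $A^\bullet(\Jb)$ a graded subalgebra of $\cA^{\geq0}$, which acts by multiplication. For $a,a'\in A^\bullet(\Jb)$ we have $a\,\Gamma\,a'=(p_2^*a\cdot p_1^*a')\cap\Gamma$. In particular, classes pulled back from $B$ are central. Set
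\[
t=\td(T_{\Jb}),\qquad s=\pi^*\td(T_B).
\]

We write $D^b$ for the bounded derived category of coherent sheaves. Kernels in $D^b(Y)$ are composed by
\[
K'\circ K=Rp_{13*}L\iota^*(K\boxtimes K')=Rp_{13*}\bigl(p_{12}^*K\otimes^{L}p_{23}^*K'\bigr).
\]
Let $\tau$ be the Riemann--Roch transformation of \cite[Section 18.3]{Ful}. It commutes with proper push-forward and with exterior products, and $\tau L\iota^*=\td(N_\iota)^{-1}\cap\iota^!\tau$. This gives the first of the formulas
\begin{equation}\label{eq:RR}
\tau(K'\circ K)=\tau(K')\,t^{-1}\,\tau(K),\qquad \tau(\cO_\Delta)=t,\qquad \tau(K\otimes p_2^*E)=\ch(E)\,\tau(K),
\end{equation}
where $E$ is a vector bundle on $\Jb$. The other two are the normalization and the module property of $\tau$. Since $\tau(K)$ is pushed forward from the support of $K$,
\begin{equation}\label{eq:supp}
\dim\Supp K\leq n\quad\Longrightarrow\quad\tau(K)\in\cA^{\geq0}.
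\end{equation}

\subsection{The Filtrations for Compactified Jacobians}\label{sec:filtrations}
Let $e:B\to J$ be the zero section. Arinkin's normalized Poincar\'e sheaf $\cP$ is a coherent sheaf on $Y$. It is symmetric in the two factors, flat over each of them, and trivial on $e(B)\times_B\Jb$. The kernel $\cP^{-1}=\cP^\vee\otimes p_2^*\omega_\pi[g]$ satisfies $\cP\circ\cP^{-1}\cong\cO_\Delta\cong\cP^{-1}\circ\cP$. See \cite[Theorems A and C, Sections 6 and 7]{A2}.

The virtual tangent bundle of $Y$ is $T_Y=p_1^*T_{\Jb}+p_2^*T_{\Jb}-p_1^*\pi^*T_B$. As in \cite[Section 3]{G}, define for $\alpha\in\Q$
\begin{equation}\label{eq:F}
\begin{aligned}
\FF^{(\alpha)}&=\td(T_Y)^{-\alpha}\cap\tau(\cP)=s^{\alpha}\,t^{-\alpha}\,\tau(\cP)\,t^{-\alpha},\\
\GG^{(\alpha)}&=s^{-1}\td(T_Y)^{\alpha-1}\cap\tau(\cP^{-1})=s^{-\alpha}\,t^{\alpha-1}\,\tau(\cP^{-1})\,t^{\alpha-1}.
\end{aligned}
\end{equation}
By \eqref{eq:RR} these are mutually inverse elements of $\cA$. Put
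\begin{equation}\label{eq:p}
\pp_k^{(\alpha)}=\sum_{i\leq k}\FF^{(\alpha)}_i\,\GG^{(\alpha)}_{2g-i},
\qquad\text{so that}\qquad
1-\pp_k^{(\alpha)}=\sum_{i>k}\FF^{(\alpha)}_i\,\GG^{(\alpha)}_{2g-i}.
\end{equation}
The second formula is the degree $0$ part of $\FF^{(\alpha)}\GG^{(\alpha)}=1$. Corollary \ref{cor:independence} will show that $\pp_k^{(\alpha)}$ is a projector. The motive $P_k^{(\alpha)}\mathfrak h(\Jb)$ is $(\Jb,\pp_k^{(\alpha)},0)$, and its Chow groups are $\pp^{(\alpha)}_{k*}A^\bullet(\Jb)$.

With the formulas \eqref{eq:F}, the normalization of \cite{MSY} is $\alpha=1$. In that case we drop the superscript.

\begin{thm}[{\cite[Theorems 0.2 and 2.6]{MSY}}]\label{thm:MSY}
\leavevmode
\begin{enumerate}
\item (Fourier vanishing) $\GG_i\,\FF_j=0$ for $i+j<2g$.
\item (Realization) The correspondence $\pp_k$ is a projector, and its image in $R\pi_*\Q_{\Jb}$ is ${}^p\tau_{\leq k+\dim B}R\pi_*\Q_{\Jb}$. In particular $\pp_{k*}H^\bullet(\Jb,\Q)=P_kH^\bullet(\Jb,\Q)$.
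\end{enumerate}
\end{thm}

\section{Homogeneous Sheaves and a Codimension Estimate}\label{sec:support}

\subsection{The Fibers}
For $b\in B$, let $\nu:\tilde C_b\to C_b$ be the normalization, and let $\delta(b)$ be $g$ minus the genus of $\tilde C_b$. The homomorphism $\nu^*:J_b\to\Pic^0(\tilde C_b)$ is surjective, so its fibers have dimension $\delta(b)$. The non-singularity of $\Jb$ implies the \emph{Severi inequality} \cite[Lemma 4.1]{MS}: if $S\subset B$ is closed and irreducible and $b\in S$ is general, then
\begin{equation}\label{eq:Severi}
\dim S+\delta(b)\leq\dim B.
\end{equation}

Write $\cP_b$ for the restriction of $\cP$ to $\Jb_b\times\Jb_b$, and $\cP_F$ for its restriction to $\{F\}\times\Jb_b$. We use three facts from \cite{A2}.
\begin{enumerate}
\item[(P1)] The functor $\Phi_b(\mathcal G)=Rp_{2*}(p_1^*\mathcal G\otimes^L\cP_b)$ is fully faithful on $D^b(\Jb_b)$ \cite[Theorem C]{A2}.
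\item[(P2)] For $L\in J_b$ the sheaf $\cP_L$ is a line bundle, and $(\mathrm{id}\times\mu_L)^*\cP_b\cong p_1^*\cP_L\otimes\cP_b$ \cite[Lemma 6.5]{A2}.
\item[(P3)] Let $p\in C_b$ be a smooth point, and let $\mathcal U$ be the universal sheaf on $C_b\times\Jb_b$, trivialized along $\{p\}\times\Jb_b$. For every smooth point $x\in C_b$ we have $\cP_{\cO(x-p)}\cong\mathcal U|_{\{x\}\times\Jb_b}$ \cite[Section 1.1]{A2}.
\end{enumerate}

\subsection{Homogeneous Sheaves}
\begin{defn}
A coherent sheaf $\mathcal E$ on $\Jb_b$ is \emph{homogeneous} if $\mu_L^*\mathcal E\cong\mathcal E$ for every $L\in J_b$. A vector bundle $E$ on $\Jb$ is \emph{fiberwise homogeneous} if $E_b=E|_{\Jb_b}$ is homogeneous for every $b\in B$.
\end{defn}

Restricting (P2) to $\{F\}\times\Jb_b$ shows that $\cP_F$ is homogeneous for every $F\in\Jb_b$.

\begin{lem}\label{lem:tangent}
The bundle $T_{\Jb}$ is fiberwise homogeneous.
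\end{lem}
\begin{proof}
Let $L\in J_b$. As $J\to B$ is smooth, it has a section through $L$ over an \'etale neighborhood $U$ of $b$. Translation by this section is an automorphism of the non-singular variety $\Jb\times_BU$, and it restricts to $\mu_L$ on $\Jb_b$. Its differential gives an isomorphism $T_{\Jb}|_{\Jb_b}\cong\mu_L^*(T_{\Jb}|_{\Jb_b})$.
\end{proof}

\begin{lem}\label{lem:Mukai}
Let $\mathcal G\in D^b(\Jb_b)$, and suppose that $\Phi_b(\mathcal G)$ is a homogeneous sheaf. Then $\dim\Supp\mathcal G\leq\delta(b)$.
\end{lem}
\begin{proof}
For $L\in J_b$, (P2) gives $\Phi_b(\mathcal G\otimes\cP_L)\cong\mu_L^*\Phi_b(\mathcal G)\cong\Phi_b(\mathcal G)$. Hence $\mathcal G\otimes\cP_L\cong\mathcal G$ by (P1), and so $\mathcal H\otimes\cP_L\cong\mathcal H$ for each cohomology sheaf $\mathcal H$ of $\mathcal G$. Let $Z$ be an irreducible component of $\Supp\mathcal H$ with its reduced structure. We bound $\dim Z$ in two steps.

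\medskip
\noindent{\bf Step 1.} Choose a resolution $\rho:\tilde Z\to Z$. The ordinary pull-back $\rho^*\mathcal H$ has rank $r>0$. Taking determinants in $\rho^*\mathcal H\otimes\rho^*\cP_L\cong\rho^*\mathcal H$ shows that $\rho^*\cP_L^{\otimes r}$ is trivial for all $L$.

Let $C^\circ\subset C_b$ be the smooth locus. By (P3), the line bundle $(\mathrm{id}\times\rho)^*\mathcal U^{\otimes r}$ on $C^\circ\times\tilde Z$ is trivial on every $\{x\}\times\tilde Z$. Since $\tilde Z$ is complete, the seesaw theorem \cite[Section 5]{Mum} says that it is pulled back from $C^\circ$. Thus the isomorphism class of the line bundle $(F|_{C^\circ})^{\otimes r}$ is the same for all $F\in Z$.

\medskip
\noindent{\bf Step 2.} Consider the action map $J_b\times Z\to\Jb_b$, and let $V$ be an irreducible component of one of its fibers. If $(L,F)$ and $(L',F')$ lie in $V$, then $L\otimes F\cong L'\otimes F'$. By Step 1, $(L'\otimes L^{-1})^{\otimes r}$ is trivial on $C^\circ$, so its pull-back to $\tilde C_b$ is given by a divisor supported on the finite set $\tilde C_b\setminus C^\circ$. There are countably many such divisors, and $\Pic^0(\tilde C_b)$ has finite $r$-torsion. The morphism $V\to\Pic^0(\tilde C_b)$, $(L,F)\mapsto\nu^*L$, therefore has countable image, and so is constant.

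On $V$ the sheaf $F$ is determined by $L$. Hence $V$ injects into a fiber of $\nu^*$, and $\dim V\leq\delta(b)$. We conclude that
\[
g+\dim Z=\dim(J_b\times Z)\leq\dim\Jb_b+\delta(b)=g+\delta(b).\qedhere
\]
\end{proof}

\subsection{The Codimension Bound}
For a vector bundle $E$ on $\Jb$, put $\cK=\cP^{-1}\circ(\cP\otimes p_2^*E)\in D^b(Y)$. This is the kernel of the functor $E\otimes-$ conjugated by the Fourier--Mukai transform. It satisfies
\begin{equation}\label{eq:K}
\cP\circ\cK\cong\cP\otimes p_2^*E.
\end{equation}

\begin{prop}\label{prop:support}
If $E$ is fiberwise homogeneous, then $\dim\Supp\cK\leq n$.
\end{prop}
\begin{proof}
Let $F\in\Jb_b$, and let $\cK_F$ be the derived restriction of $\cK$ to $p_1^{-1}(F)=\{F\}\times\Jb_b$. It is bounded, because $p_1$ is flat and $\Jb$ is non-singular. By Nakayama's lemma its support is $\Supp\cK\cap p_1^{-1}(F)$. Restrict \eqref{eq:K} to $p_1^{-1}(F)$. Base change for the flat morphism $p_{13}$ and the flatness of $\cP$ give
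\[
\Phi_b(\cK_F)\cong\cP_F\otimes E_b .
\]
The right side is homogeneous, so $\dim\Supp\cK_F\leq\delta(b)$ by Lemma \ref{lem:Mukai}. Letting $F$ vary, we see that the fiber of $\Supp\cK$ over $b$ has dimension at most $g+\delta(b)$.

Now let $W$ be an irreducible component of $\Supp\cK$, let $S$ be its image in $B$, and let $b\in S$ be general. By \eqref{eq:Severi},
\[
\dim W\leq\dim S+g+\delta(b)\leq\dim B+g=n.\qedhere
\]
\end{proof}

\section{Fourier Conjugation and Comparison of the Filtrations}\label{sec:conjugation}

\subsection{Fourier Conjugation}
Define
\[
R=\bigl\{a\in A^\bullet(\Jb)\ :\ \GG\,a\,\FF\in\cA^{\geq0}\bigr\}.
\]
Since $\GG=\FF^{-1}$, this is a $\Q$-subalgebra of $A^\bullet(\Jb)$.

\begin{prop}\label{prop:ring}
The Chern classes of a fiberwise homogeneous vector bundle $E$ belong to $R$.
\end{prop}
\begin{proof}
Applying \eqref{eq:RR} to \eqref{eq:K} gives $\tau(\cP)\,t^{-1}\,\tau(\cK)=\ch(E)\,\tau(\cP)$. Multiply by $st^{-1}$ on the left and by $t^{-1}$ on the right to obtain $\FF\,\tau(\cK)\,t^{-1}=\ch(E)\,\FF$. By Proposition \ref{prop:support} and \eqref{eq:supp},
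\[
\GG\,\ch(E)\,\FF=\tau(\cK)\,t^{-1}\in\cA^{\geq0}.
\]
So $\ch(E)\in R$.

The bundles $\wedge^jE$ are fiberwise homogeneous too, so $R$ contains every $\ch(\wedge^jE)$. If $x_i$ are the Chern roots of $E$, these classes are the elementary symmetric functions of the $\exp(x_i)$. By Newton's identities $R$ contains the power sums
\[
\sum_i\exp(Nx_i)=\sum_{k=0}^nN^k\ch_k(E),\qquad N=1,\dots,n+1.
\]
Inverting the Vandermonde matrix gives $\ch_k(E)\in R$ for all $k$. The Chern classes are polynomials in these.
\end{proof}

\begin{cor}\label{cor:twist}
For $c\in R$ and $\alpha,\beta\in\Q$, we have $\GG^{(\beta)}\,c\,\FF^{(\alpha)}\in\cA^{\geq0}$.
\end{cor}
\begin{proof}
Put $w=ts^{-1}$. By \eqref{eq:F},
\[
\GG^{(\beta)}\,c\,\FF^{(\alpha)}=w^{\beta-1}\,\bigl(\GG\,t^{\beta-\alpha}c\,\FF\bigr)\,w^{1-\alpha}.
\]
The class $t^{\beta-\alpha}$ is a polynomial in the Chern classes of $T_{\Jb}$, so it lies in $R$ by Lemma \ref{lem:tangent} and Proposition \ref{prop:ring}. All three factors on the right therefore lie in $\cA^{\geq0}$.
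\end{proof}

\subsection{Comparison of the Filtrations}
The next proof is the only place where Fourier vanishing is used.

\begin{prop}\label{prop:operator}
Let $c\in R\cap A^k(\Jb)$ and $\alpha,\beta\in\Q$. If $m\geq k+l$, then
\[
\bigl(1-\pp_m^{(\beta)}\bigr)\,c\,\pp_l^{(\alpha)}=0.
\]
\end{prop}
\begin{proof}
By Corollary \ref{cor:twist}, the elements $u=\GG\,c\,\FF^{(\alpha)}$ and $v=\GG^{(\beta)}\FF$ lie in $\cA^{\geq0}$. Comparing degrees in $\GG^{(\beta)}=v\,\GG$ and in $c\,\FF^{(\alpha)}=\FF\,u$ gives
\[
\GG^{(\beta)}_{2g-i}\in\sum_{i'\leq 2g-i}\cA\,\GG_{i'},\qquad
c\,\FF^{(\alpha)}_j\in\sum_{j'\leq j+k}\FF_{j'}\,\cA .
\]
By Theorem \ref{thm:MSY}(1) it follows that $\GG^{(\beta)}_{2g-i}\,c\,\FF^{(\alpha)}_j=0$ whenever $i>j+k$. When $(1-\pp_m^{(\beta)})\,c\,\pp_l^{(\alpha)}$ is expanded by \eqref{eq:p}, every term contains such a factor, because $i>m$ and $j\leq l$.
\end{proof}

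\begin{cor}\label{cor:independence}
Each $\pp_k^{(\alpha)}$ is a projector. Its images in $A^\bullet(\Jb)$ and in $R\pi_*\Q_{\Jb}$ increase with $k$ and do not depend on $\alpha$.
\end{cor}
\begin{proof}
Taking $c=1$ gives $\pp_m^{(\beta)}\pp_k^{(\alpha)}=\pp_k^{(\alpha)}$ for all $m\geq k$ and all $\alpha,\beta$.
\end{proof}

\section{Perversity of the Chern Classes}\label{sec:chern}

\subsection{A Vanishing Result}
\begin{prop}\label{prop:bound}
Let $c\in R\cap A^k(\Jb)$. Then $\pp^{(\alpha)}_{k*}c=c$ for every $\alpha\in\Q$.
\end{prop}
\begin{proof}
Let $z=e_*[B]\in A^g(\Jb)$. The class $\FF_*z$ is the Gysin pull-back of $\FF=\td(T_Y)^{-1}\cap\tau(\cP)$ along the regular embedding $\Jb=e(B)\times_B\Jb\hookrightarrow Y$. The derived restriction of $\cP$ along this embedding is $\cO_{\Jb}$. Riemann--Roch therefore gives $\FF_*z=t^{-1}\tau(\cO_{\Jb})=[\Jb]$. By Corollary \ref{cor:twist},
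\[
\GG^{(\alpha)}_*c=\bigl(\GG^{(\alpha)}\,c\,\FF\bigr)_*z\in A^{\geq g}(\Jb).
\]
The component of this class in codimension $g+k-i$ is $(\GG^{(\alpha)}_{2g-i})_*c$, which must then vanish for $i>k$. By \eqref{eq:p}, $(1-\pp_k^{(\alpha)})_*c=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Independence of $\alpha$ is Corollary \ref{cor:independence}. By Lemma \ref{lem:tangent}, the remaining assertions are the case $c=c_k(T_{\Jb})$ of the following theorem.

\begin{thm}\label{thm:general}
Let $c\in A^k(\Jb)$ be a polynomial in the Chern classes of fiberwise homogeneous vector bundles. Then
\[
c\in P_kA^k(\Jb),\qquad c\in P_kH^{2k}(\Jb,\Q).
\]
Moreover, for all $l$, $\alpha$ and $\beta$, multiplication by $c$ restricts to a morphism of motives
\[
P_l^{(\alpha)}\mathfrak h(\Jb)\longrightarrow P_{l+k}^{(\beta)}\mathfrak h(\Jb)(k).
\]
\end{thm}
\begin{proof}
We have $c\in R$ by Proposition \ref{prop:ring}. Proposition \ref{prop:bound} is then the statement in Chow groups. Taking cycle classes in $\pp_{k*}c=c$ and using Theorem \ref{thm:MSY}(2) gives the statement in cohomology. The last assertion is Proposition \ref{prop:operator} with $m=l+k$.
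\end{proof}

\subsection{An Example}
Elliptic $K3$ surfaces show that the bound for the tangent bundle cannot be improved in general \cite[Section 4.3]{G}. The hypothesis of Theorem \ref{thm:general} can already be tested on a single Jacobian.

\begin{example}
Let $B$ be a point and $g\geq1$, so that $\Jb=J$ is an abelian variety. Then $P_0A^1(J)=0$, because $\GG_{2g}$ maps $A^1(J)$ to $A^{g+1}(J)=0$. A non-torsion line bundle $M\in\Pic^0(J)$ is homogeneous but has no $J$-linearization, and $c_1(M)\in P_1A^1(J)\setminus P_0A^1(J)$. So Theorem \ref{thm:general} covers bundles that are not equivariant, and its bound is attained by one of them. On the other hand $P_1H^2(J,\Q)=0$, so the conclusion fails for an ample line bundle.
\end{example}

\end{document}
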